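\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}
\newtheorem{exam}{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\1{\mathbf{1}}
\def\w{\omega}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ns{\nu^\star}
\def\hn{\widehat\nu_n}
\def\tn{\widetilde\nu_n}
\def\hw{\widehat\omega}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}

\begin{document}

\title{Maximum likelihood estimator consistency for random walk in a random environment: all regimes, a sharp condition and optimal rates}
\author{Claude}
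\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one dimensional random walk in an i.i.d.\ environment is observed until it hits a distant site. We prove that the maximum likelihood estimator of the law of the environment is strongly consistent in every finite dimensional model, whether the walk is ballistic, sub-ballistic or recurrent. The maximiser over all laws is strongly consistent without any moment assumption. When the true law has a density, we give a necessary and sufficient condition for strong consistency to hold in all models. We also find the minimax rate in Wasserstein distance, up to logarithmic factors, and show that maximum likelihood attains it in the ballistic regime.
\end{abstract}

\section{Introduction}

A random walk in random environment (RWRE) on $\Z$ steps from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise, where the $\w_x$ are i.i.d.\ with law $\ns$. Its behaviour is governed by $\rho_0=(1-\w_0)/\w_0$. Adelman and Enriquez (2004) showed that the moments of $\ns$ can be recovered from a single trajectory. Here we ask when $\ns$ is recovered by maximum likelihood, and how fast.

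The maximum likelihood estimator (MLE) based on the path up to the hitting time of a site $n$ was introduced by Comets et al.\ (2014). They proved its consistency in probability for a compact, continuous and identifiable parametric model whose laws are all ballistic and satisfy a uniform logarithmic moment bound. Falconnet, Loukianova and Matias (2014) added asymptotic normality. Falconnet, Gloter and Loukianova (2014) treated sub-ballistic walks when $\rho_0$ is integrable and the log-likelihood ratios have an integrable envelope. The latter condition is restrictive when the support of $\ns$ is unknown, and they handled Temkin's model by a separate argument. For recurrent walks observed up to a deterministic time, Comets et al.\ (2016) obtained consistency for laws with a known finite number of atoms.

The nonparametric results that we know of rely on moments rather than on the likelihood. Diel and Lerasle (2018) estimate a $\gamma$-H\"older distribution function, $\gamma\le2$, in supremum norm. Their rate is $\log n/\sqrt n$ in the recurrent case and $(\log n/n)^{\gamma/(2\gamma+4\kappa)}$ in the transient case, where $\kappa>0$ solves $\EE\rho_0^\kappa=1$. They leave open the optimal dependence on $\kappa$. Havet, Lerasle and Moulines (2019) estimate the density in a similar way.

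In the present work, we first remove ballisticity and every assumption on the model. If the walk is transient to the right and $\EE(\log^+\rho_0)^2<\infty$, the MLE converges almost surely in any set of laws that contains $\ns$. This condition is sharp: when it fails and $\ns$ has a density, strong consistency fails in some compact, continuous and identifiable one-parameter model. In particular, the theorem of Comets et al.\ (2014) does not extend as stated to Sinai's walk, nor even to all transient walks. We then show that consistency nevertheless holds in all regimes in the two cases of main interest, namely finite dimensional models and the model of all laws.

We also obtain rates in Wasserstein distance, with no smoothness assumption. In Sinai's regime, the maximiser over all laws converges at rate $n^{-1/2}$. In the transient regime, the minimax rate is $n^{-1/\max(2\kappa+1,2)}$ up to logarithmic factors. It is attained by the MLE for $\kappa\ge1$, and by a censored version of it for every $\kappa$. In comparison, the bounds of Diel and Lerasle give at best the exponent $1/(2\kappa+2)$ for this distance. Their loss is stronger than ours, so we answer their question for the Wasserstein distance only.

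Several of our tools are borrowed. The branching structure is due to Kesten, Kozlov and Spitzer (1975), and the use of well visited sites to recover fine details of $\ns$ comes from Diel and Lerasle (2018). Our deviation inequality adapts Hellinger bracketing (Wong and Shen, 1995), with an entropy bound obtained by moment matching, as in Ghosal and van der Vaart (2001). The optimality conditions for mixtures are those of Laird (1978) and Lindsay (1983). Polynomial approximation was applied to binomial mixtures with a fixed number of trials by Vinayak et al.\ (2019); see Lee and Kennedy (2026) for smooth densities. Our counterexample is in the spirit of Bahadur (1958), and our lower bound in that of Yang and Barron (1999).

The article is organised in four further sections. Section~\ref{s:res} defines the estimators and states the results, which Section~\ref{s:ex} illustrates. Consistency is studied in Section~\ref{s:cons} and rates of convergence in Section~\ref{s:rates}.

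\section{Definitions, assumptions and results}\label{s:res}

\subsection{Random walk in random environment}

Let $\ns$ be a law on $(0,1)$, and let $X$ be the RWRE started at $0$. We write $P_\w,E_\w$ for the quenched probability and expectation, and $\PP,\EE$ for the joint (annealed) ones. Set
\[
\rho_x=\frac{1-\w_x}{\w_x},\qquad \xi_x=\log\rho_x,\qquad T_n=\inf\{t:X_t=n\}.
\]
We observe $X_{[0,T_n]}$. The following assumption, which only says that this makes sense, is in force throughout.

\begin{assu}\label{a:hit} (Observability). Almost surely, $T_n<\infty$ for every $n\ge1$.
\end{assu}

\begin{assu}\label{a:int} (Integrability). $\EE|\xi_0|<\infty$ and $\EE\xi_0\le0$.
\end{assu}

By Solomon (1975), Assumption~\ref{a:int} implies Assumption~\ref{a:hit}. Under it, the walk is recurrent if $\EE\xi_0=0$, transient to the right if $\EE\xi_0<0$, and ballistic if $\EE\rho_0<1$. We speak of \emph{Sinai's regime} when $\EE\xi_0=0$ and $0<\EE\xi_0^2<\infty$.

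\subsection{Construction of the estimator}

Let $\cP$ be the set of probability measures on $[0,1]$, with the Wasserstein distance
\[
W(\mu,\nu)=\sup_{f\ 1\text{-Lipschitz}}\int f\,\dd(\mu-\nu)=\int_0^1\big|\mu([0,t])-\nu([0,t])\big|\,\dd t .
\]
It metrises weak convergence and makes $\cP$ compact. Let $R_x^n$ and $L_x^n$ be the numbers of right and left steps from $x$ before $T_n$. We abbreviate $O_x=(R_x^n,L_x^n)$ and $m_x=R_x^n+L_x^n$, and put
\[
b_a(r,l)=\binom{r+l}{r}a^r(1-a)^l,\qquad b_\nu=\int b_a\,\dd\nu(a),\qquad
\ell_n(\nu)=\sum_{x=0}^{n-1}\log b_\nu(O_x).
\]
Up to a term free of $\nu$, this is the criterion of Comets et al.\ (2014), that is, the annealed log-likelihood without the contribution of negative sites.

\begin{defi}
A \emph{model} is any set $\cM\subset\cP$ containing $\ns$. An \emph{MLE in $\cM$} is a function $\hn\in\cM$ of $X_{[0,T_n]}$ such that $\ell_n(\hn)\ge\sup_\cM\ell_n-1$. It is \emph{strongly consistent} if $W(\hn,\ns)\to0$ almost surely.
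\end{defi}

If $\cM=\{\nu_\theta:\theta\in\Theta\}$ with $\Theta$ compact and $\theta\mapsto\nu_\theta$ continuous and injective, this map is a homeomorphism. Writing $\hn=\nu_{\widehat\theta_n}$, strong consistency then means $\widehat\theta_n\to\theta^\star$ almost surely.

\subsection{Consistency in all regimes}

Call $\ns$ \emph{spread} if there are $\alpha,C>0$ and a Borel set $J$ with $\ns(J)>0$ such that
\begin{equation}\label{e:spread}
\ns([a-t,a+t])\le Ct^\alpha\qquad\text{for all }a\in J,\ t>0 .
\end{equation}
By Lebesgue's differentiation theorem, every law with a nonzero absolutely continuous part is spread.

\begin{theo}\label{t:all} (Arbitrary models). Let Assumption~\ref{a:int} hold, and consider the condition
\begin{equation}\label{e:cond}
\EE\xi_0<0\quad\text{and}\quad\EE(\xi_0^+)^2<\infty .
\end{equation}
\begin{itemize}
\item[i)] If \eqref{e:cond} holds, every MLE in every model is strongly consistent.
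\item[ii)] Suppose that \eqref{e:cond} fails and $\ns$ is spread. There is an injective family $\{\nu_\theta:\theta\in[-1,1]\}$, continuous in total variation, with $\nu_0=\ns$, in which every MLE satisfies
\[
\PP(\widehat\theta_n>1/2\ \text{infinitely often})=1 .
\]
In Sinai's regime, and also when $\limsup_{t\to\infty}t^2\PP(\xi_0\ge t)>0$, we have moreover $\limsup_n\PP(\widehat\theta_n>1/2)>0$.
\end{itemize}
\end{theo}

Under Assumption~\ref{a:int}, a transient walk with $\EE\rho_0^s<\infty$ for some $s>0$ satisfies \eqref{e:cond}. Point i) therefore contains the consistency theorems of Comets et al.\ (2014) and of Falconnet, Gloter and Loukianova (2014). When $\EE\xi_0<0$, the family in ii) satisfies all the assumptions of the former paper except ballisticity.

Say that $\cM$ has \emph{finite dimension} if, for some $C,d$ and all $\eps\in(0,1)$, it is covered by at most $C\eps^{-d}$ balls of radius $\eps$. This holds whenever the parameter set is a bounded subset of a Euclidean space and $\theta\mapsto\nu_\theta$ is H\"older continuous for $W$.

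\begin{theo}\label{t:fin} (Finite dimensional models). Under Assumption~\ref{a:int}, every MLE in a model of finite dimension is strongly consistent.
\end{theo}

Since $\ell_n$ is upper semicontinuous, it attains its maximum on $\cP$.

\begin{theo}\label{t:np} (The full model). Let $\hn$ be any exact maximiser of $\ell_n$ on $\cP$. Under Assumption~\ref{a:hit} alone, $\hn$ is strongly consistent. In Sinai's regime, the sequence $\sqrt n\,W(\hn,\ns)$ is tight.
\end{theo}

The order $n^{-1/2}$ is that of the error of the empirical measure of the unobserved variables $\w_0,\dots,\w_{n-1}$.

\subsection{Rates in the transient case}

For $\kappa>0$ and $A>1$, let $\cC(\kappa,A)$ be the set of laws on $(0,1)$ under which
\[
\EE\rho_0^\kappa=1,\qquad \EE\rho_0^{\kappa/2}\le1-1/A,\qquad \EE[\rho_0^\kappa\xi_0^2]\le A .
\]
The walk is then transient to the right, and it is ballistic if and only if $\kappa>1$. Any non-degenerate law with $\EE\rho_0^\kappa=1$ and $\EE[\rho_0^\kappa\xi_0^2]<\infty$ lies in $\cC(\kappa,A)$ for $A$ large.

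We also consider a censored criterion. Let $S_n(m)=\{0\le x<n:R_x^n\ge m\}$ and $N_n(m)=|S_n(m)|$. For $x\in S_n(m)$, let $O_x^m$ count the right and left steps among the first $m$ departures from $x$. Define
\[
\ell_{n,m}(\nu)=\sum_{x\in S_n(m)}\log b_\nu(O^m_x),\qquad
\widetilde\ell_n=\sum_{1\le i\le\log_2n}2^{-i}\,\ell_{n,4^i},
\]
and let $\tn\in\cM$ satisfy $\widetilde\ell_n(\tn)\ge\sup_\cM\widetilde\ell_n-1$. This estimator requires no knowledge of the regime or of $\kappa$. Below, $u\lesssim v$ means that $u\le C(\log n)^Cv$ for $n\ge C$, with $C$ depending only on $\kappa$ and $A$.

\begin{theo}\label{t:rate} (Rates).
\begin{itemize}
\item[i)] Under Assumption~\ref{a:hit} alone, $\tn$ is strongly consistent in every model.
\item[ii)] For every $\ns\in\cC(\kappa,A)$ and every model,
\[
\EE\,W(\hn,\ns)\lesssim n^{-\min(\kappa,1)/(2\kappa+1)},\qquad
\EE\,W(\tn,\ns)\lesssim n^{-1/\max(2\kappa+1,2)} .
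\]
\item[iii)] If $A$ is large enough in terms of $\kappa$, every estimator $\overline\nu_n$ based on $X_{[0,T_n]}$ satisfies
\[
n^{-1/\max(2\kappa+1,2)}\lesssim\sup_{\ns\in\cC(\kappa,A)}\EE\,W(\overline\nu_n,\ns).
\]
\end{itemize}
\end{theo}

For $\kappa<1$, our bound for the uncensored estimator does not match iii). We do not know whether the maximiser of $\ell_n$ on $\cP$ is rate optimal in that range.

\section{Examples}\label{s:ex}

\begin{exam} (Finite and unknown support). Let $\cM$ consist of the laws $\sum_{i=1}^kp_i\delta_{a_i}$, with unknown weights and atoms. This includes Temkin's model. The parametrisation is Lipschitz, so Theorem~\ref{t:fin} gives strong consistency whenever $\EE\xi_0\le0$. Atoms may merge or approach the boundary, and weights may vanish, so only an upper bound $k$ on the number of atoms is needed.
\end{exam}

\begin{exam} (Beta distribution). Let $\ns$ be the Beta law with parameters $\alpha\ge\beta>0$. On compact subsets of $(0,\infty)^2$ the Beta family is Lipschitz in total variation, so Theorem~\ref{t:fin} applies. If $\alpha>\beta$, Theorem~\ref{t:rate} holds with $\kappa=\alpha-\beta$. If $\alpha=\beta$, we are in Sinai's regime. The MLE is then consistent in compact Beta families and in $\cP$, but inconsistent in the family of Theorem~\ref{t:all} ii).
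\end{exam}

\begin{exam} (A heavy tail). Let $\xi_0$ have a finite negative mean and a density equivalent to $ct^{-3}$ as $t\to+\infty$. The walk is transient and Theorems~\ref{t:fin} and~\ref{t:np} apply. However, by Theorem~\ref{t:all} ii), compactness, continuity and identifiability do not even ensure convergence in probability.
\end{exam}

\section{Consistency}\label{s:cons}

We couple all the observation times in Section~\ref{s:bp}, and prove a deviation inequality in Section~\ref{s:dev}. Theorems~\ref{t:all} i) and~\ref{t:fin} follow from it in Section~\ref{s:pos}. Sections~\ref{s:neg} and~\ref{s:np} prove Theorems~\ref{t:all} ii) and~\ref{t:np}. We write $b_\star$ for $b_{\ns}$ and $\Lambda_n(\nu)=\ell_n(\nu)-\ell_n(\ns)$. Positive constants $c,C$ may change from line to line.

\subsection{From RWRE to branching processes}\label{s:bp}

Attach to each site $x$ a \emph{stack} of instructions which, given $\w$, are independent and say ``right'' with probability $\w_x$. The $i$th departure from $x$ follows the $i$th instruction. Let $F_x(k)$ be the number of left instructions before the $(k+1)$th right one. The maps $F_x$ are i.i.d., finite, non-decreasing and unbounded. Since the last departure from $x\in\{0,\dots,n-1\}$ before $T_n$ is to the right,
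\begin{equation}\label{e:rec}
L_n^n=0,\qquad R_x^n=L_{x+1}^n+1,\qquad L_x^n=F_x(L_{x+1}^n).
\end{equation}
Let $\cF_x$ be generated by the environment and the stacks at sites $y>x$. Then $R_x^n$ is $\cF_x$-measurable, while $\w_x$ and the stack at $x$ are independent of $\cF_x$. The law of $F_x(k)$ is $Q_\star(k,\cdot):=Q_{\ns}(k,\cdot)$, where
\[
Q_\nu(k,j)=\frac{k+1}{k+1+j}\,b_\nu(k+1,j)=\binom{k+j}{j}\int a^{k+1}(1-a)^j\,\dd\nu(a).
\]
As $n$ grows, $L_x^n$ increases to some $L_x^\infty\le\infty$. The sequences $(L_x^\infty)_{x\ge0}$ and $(L_x^{x+k})_{x\ge0}$, for fixed $k$, are stationary and ergodic, being functions of shifts of an i.i.d.\ sequence.

Given $\w$, the variable $L_x^n$ is geometric on $\N$ with mean $\Sigma_x^n=\sum_{y=x}^{n-1}\rho_x\cdots\rho_y$ (Comets et al., 2014, proof of Theorem~4.5). Hence, for $t>0$,
\begin{equation}\label{e:geo}
P_\w\big(1+L_x^n\le t(1+\Sigma_x^n)\big)\le t,\qquad
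P_\w\big(1+L_x^n\ge t(1+\Sigma_x^n)\big)\le1/t .
\end{equation}
Let $Y_x^n=\max_{x\le y\le n}(\xi_x+\dots+\xi_{y-1})$. Then $Y_n^n=0$, $Y_x^n=(Y_{x+1}^n+\xi_x)^+$, and $\ee^{Y_x^n}\le1+\Sigma_x^n\le(n+1)\ee^{Y_x^n}$.

\begin{lemm}\label{l:pot}
Almost surely, for $n$ large, $|\log(1+L_x^n)-Y_x^n|\le5\log n$ for all $0\le x\le n$. Under Assumption~\ref{a:int}, $\max_{0\le x<n}\log m_x=o(n)$ almost surely.
\end{lemm}

\begin{proof}
For the first claim, apply \eqref{e:geo} with $t=n^{-3}$ and $t=n^3$, a union bound and the Borel--Cantelli lemma. By the law of large numbers, $\xi_0+\dots+\xi_{y-1}=y\EE\xi_0+o(n)$ uniformly in $y\le n$. As $\EE\xi_0\le0$, this gives $\max_xY_x^n=o(n)$.
\end{proof}

Finally, let $\hw_x=R_x^n/m_x$, which is the frequency of ``right'' among the first $m_x$ instructions at $x$. Let $B_x(K)$ be the event that, for some $m\ge K$, this frequency among the first $m$ instructions differs from $\w_x$ by more than $m^{-1/4}$. Hoeffding's and Pinsker's inequalities give
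\begin{equation}\label{e:hoef}
\PP(B_x(K))\le\sum_{m\ge K}2\ee^{-2\sqrt m},\qquad
b_a(O_x)\le b_{\hw_x}(O_x)\,\ee^{-2m_x(a-\hw_x)^2}.
\end{equation}

\subsection{A deviation inequality for the criterion}\label{s:dev}

Introduce the squared Hellinger distances
\[
h_k^2(\nu)=1-\sum_{j\ge0}\sqrt{Q_\nu(k,j)Q_\star(k,j)},\qquad
H_m^2(\nu)=1-\sum_{r+l=m}\sqrt{b_\nu(r,l)b_\star(r,l)} .
\]
The first sum is the affinity between the laws of a stack read up to its $(k+1)$th right instruction. The second is the affinity for a stack read up to its $m$th instruction. By the Cauchy--Schwarz inequality, grouping words according to a prefix increases affinities. This remains true if $\nu$ charges $0$, in which case $Q_\nu(k,\cdot)$ has mass less than one. Thus
\begin{equation}\label{e:dp}
h_k\ge h_0,\qquad\text{and}\qquad h_k\ge H_m\ \text{ if }k+1\ge m .
\end{equation}

If $Q_\nu(k,\cdot)=Q_\star(k,\cdot)$ for one $k$, the measures $a^{k+1}\dd\nu$ and $a^{k+1}\dd\ns$ have the same moments. Then $\nu=\ns$ on $(0,1]$, hence everywhere. So $h_0$ vanishes only at $\ns$. It is also continuous, because the terms $j>K$ of its series add up to at most $(\sum_{j>K}Q_\star(0,j))^{1/2}$. By compactness,
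\begin{equation}\label{e:id}
h_0(\nu)\to0\quad\Longrightarrow\quad W(\nu,\ns)\to0 .
\end{equation}

For integers $n\ge2$ and $M\ge1$, let $G=\{(r,l)\in\N^2:r+l\le M\}$ and $\zeta=1/(8n^2M^2)$. Note that $|G|\le3M^2$. Let $\cK(M)$ be the least number of cells in a partition of $\cM$ such that $|b_\nu-b_{\nu'}|\le\zeta$ on $G$ whenever $\nu$ and $\nu'$ share a cell.

\begin{lemm}\label{l:ent}
For every model, $\log\cK(M)\le C\sqrt M\log^{3/2}(nM)$, with $C$ universal. Moreover, $|b_\nu(r,l)-b_{\nu'}(r,l)|\le(r+l)W(\nu,\nu')$.
\end{lemm}

\begin{proof}
The second claim holds because $|\partial_ab_a(r,l)|\le r+l$.

For the first, fix $(r,l)\in G$, put $a=\cos^2(\varphi/2)$, and expand $b_a(r,l)=\sum_{j=0}^Mc_j\cos(j\varphi)$. For complex $\varphi$ with imaginary part $v$, we have $|a|+|1-a|=\cosh v$. Hence $|b_a(r,l)|\le(\cosh v)^M\le\ee^{Mv^2/2}$. Shifting the contour in the Fourier integral gives $|c_j|\le2\ee^{-jv+Mv^2/2}$ for $v\ge0$, and so $|c_j|\le2\ee^{-j^2/(2M)}$.

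With $d=\lceil\sqrt{2M\log(8M/\zeta)}\rceil$, we get $\sum_{j>d}|c_j|\le\zeta/4$. Partition $\cM$ according to the values of $\int\cos(j\varphi)\,\dd\nu$, $1\le j\le d$, rounded with step $\zeta/(4d)$. Two laws in a cell satisfy $|b_\nu-b_{\nu'}|\le2d\cdot\zeta/(4d)+2\cdot\zeta/4=\zeta$ on $G$. There are at most $(9d/\zeta)^d$ cells.
\end{proof}

\begin{prop}\label{p:dev}
Fix a model and integers $n\ge2$, $M,m\ge1$. There are random variables $\Xi$ and $\Xi_m$, with $\EE\ee^{\Xi}\le\cK(M)$ and $\EE\ee^{\Xi_m}\le\cK(m)$, such that almost surely, for all $\nu\in\cM$,
\begin{align}
\frac12\Lambda_n(\nu)+\sum_{x=0}^{n-1}h^2_{L^n_{x+1}}(\nu)&\le\Xi+2+\sum_{x=0}^{n-1}\1\{m_x>M\}\log\big(n(m_x+2)^2\big),\label{e:dev}\\
\frac12\big[\ell_{n,m}(\nu)-\ell_{n,m}(\ns)\big]+N_n(m)H_m^2(\nu)&\le\Xi_m+2.\label{e:devc}
\end{align}
\end{prop}

\begin{proof}
Let $p_{\nu,x}(r,l)=\1\{r=R_x^n\}\,Q_\nu(r-1,l)$. This is an $\cF_x$-measurable sub-probability, and $p_{\star,x}$ is the conditional law of $O_x$ given $\cF_x$. For each cell, choose a representative $\nu'$ and set
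\[
U_x(r,l)=\begin{cases}p_{\nu',x}(r,l)+\zeta&\text{on }G,\\
\big[n^2(r+1)(r+2)(l+1)(l+2)\big]^{-1}&\text{off }G,\end{cases}
\qquad
\lambda_x=\sum_{r,l}\sqrt{U_x\,p_{\star,x}} .
\]
Conditioning successively on $\cF_0,\cF_1,\dots$ shows that
\[
\Pi=\prod_{x=0}^{n-1}\lambda_x^{-1}\sqrt{U_x(O_x)/p_{\star,x}(O_x)}
\]
has mean one. Let $\ee^{\Xi}$ be the sum of these products over all cells.

Now take $\nu$ in the cell of $\nu'$. On $G$, we have $p_{\nu,x}\le U_x\le p_{\nu,x}+2\zeta$. Off $G$, we have $p_{\nu,x}\le1\le n^2(r+l+2)^4U_x$, and $U_x$ has total mass at most $n^{-2}$. The Cauchy--Schwarz inequality yields
\[
\lambda_x\le1-h^2_{L^n_{x+1}}(\nu)+\sqrt{2\zeta|G|}+\frac1n\le\exp\Big(-h^2_{L^n_{x+1}}(\nu)+\frac2n\Big).
\]
The same bounds on $p_{\nu,x}$ give
\[
\frac12\Lambda_n(\nu)\le\log\Pi+\sum_x\log\lambda_x+\sum_x\1\{m_x>M\}\log\big(n(m_x+2)^2\big).
\]
Since $\log\Pi\le\Xi$, this proves \eqref{e:dev}.

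For \eqref{e:devc}, take $M=m$ and repeat the argument with other observations. If $x\in S_n(m)$, which is an $\cF_x$-measurable event, use $O_x^m$ and $p_{\nu,x}=\1\{r+l=m\}\,b_\nu$. Otherwise use the constant observation $(0,0)$ and its Dirac mass. The affinity is $1-H_m^2(\nu)$ in the first case and $1$ in the second, and all observations lie in $G$.
\end{proof}

By Jensen's inequality, $\EE\,\Xi^+\le\log(1+\cK(M))$. By Markov's inequality, $\Xi\le\log\cK(M)+2\log n$ with probability at least $1-n^{-2}$. Along any deterministic sequence $M=M_n$, the latter bound thus holds almost surely for $n$ large. The same remarks apply to $\Xi_m$.

\subsection{Proof of Theorems~\ref{t:all} i) and~\ref{t:fin}}\label{s:pos}

We prove that in both cases, almost surely,
\begin{equation}\label{e:U}
\limsup_{n\to\infty}\ \sup_{\nu\in\cM}\Big\{\frac1{2n}\Lambda_n(\nu)+h_0^2(\nu)\Big\}\le0 .
\end{equation}
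As $\Lambda_n(\hn)\ge-1$, consistency then follows from \eqref{e:id}. In view of \eqref{e:dp}, it suffices to make the right-hand side of \eqref{e:dev} small compared with $n$.

Assume \eqref{e:cond}, and choose $\eps>0$ with $\EE\xi_0+\eps<0$. Then
\[
1+\Sigma_0^\infty\le(1-\ee^{-\eps})^{-1}\exp\Big(\sup_{y\ge0}(\xi_0+\dots+\xi_{y-1}+\eps y)\Big).
\]
The supremum of a random walk is integrable when its steps have a negative mean and a square integrable positive part (Kiefer and Wolfowitz, 1956). By Jensen's inequality, $\EE\log(1+L_0^\infty)\le\EE\log(1+\Sigma_0^\infty)<\infty$.

Take $M=n$, so that $\log\cK(M)=o(n)$ by Lemma~\ref{l:ent}. Put $m_x^\infty=1+L_x^\infty+L_{x+1}^\infty\ge m_x$. For any fixed $K$ and $n\ge K$, the last sum in \eqref{e:dev} is at most
\[
3\sum_{x=0}^{n-1}\1\{m_x^\infty>K\}\log(m_x^\infty+2).
\]
By the ergodic theorem, this is $n(c_K+o(1))$, where $c_K\to0$ as $K\to\infty$. So \eqref{e:U} holds.

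Assume instead that $\cM$ has finite dimension, and take $M=\lceil\ee^{\eps n}\rceil$. By Lemma~\ref{l:pot}, the last sum in \eqref{e:dev} vanishes for $n$ large. Covering $\cM$ by balls of radius $\zeta/(2M)$ and using the second claim of Lemma~\ref{l:ent}, we get $\log\cK(M)\le3d\eps n+O(\log n)$. Letting $\eps\to0$ along a sequence gives \eqref{e:U}. \qed

\begin{rema}
Some restriction on $\ns$ is needed in Theorem~\ref{t:all} ii). For the simple random walk, $\Sigma_x^n\le n$, so $\max_xm_x\le n^{3/2}$ eventually. Taking $M=\lceil n^{3/2}\rceil$ then proves \eqref{e:U} in every model, although \eqref{e:cond} fails.
\end{rema}

\subsection{Failure of consistency}\label{s:neg}

The idea is that about $\sqrt n$ sites may each be visited $\ee^{c\sqrt n}$ times. Tiny atoms at their empirical frequencies then increase the criterion by an amount of order $n$.

We work under the assumptions of Theorem~\ref{t:all} ii). Shrinking $J$ in \eqref{e:spread}, we may assume that it lies in the interior of a compact interval $J'\subset(0,1)$, at positive distance from its endpoints. Let $\cE_n$ be the event that at least $c_0\sqrt n$ sites $x\in[n/2,n)$ satisfy both $\w_x\in J$ and $Y_x^n\ge c_0\sqrt n$.

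\begin{lemm}\label{l:deep}
For $c_0>0$ small enough, $\cE_n$ occurs infinitely often almost surely. In Sinai's regime, or if $\limsup_t t^2\PP(\xi_0\ge t)>0$, we also have $\limsup_n\PP(\cE_n)>0$.
\end{lemm}

\begin{proof}
For $\beta>0$, let $\tau$ be the first $i$ such that $Y^n_{n-i}\ge\beta\sqrt n$, and let $n'=\lfloor n/4\rfloor$. On $\{\tau\le n'\}$, consider the $k=\lfloor\beta\sqrt n/(4\EE|\xi_0|)\rfloor$ sites immediately to the left of $n-\tau$. As $\tau$ is a stopping time, they carry i.i.d.\ variables of law $\ns$. With conditional probability tending to one, their $|\xi_x|$ add up to at most $\beta\sqrt n/2$, and at least $k\ns(J)/2$ of them have $\w_x\in J$. All of them then have $Y_x^n\ge\beta\sqrt n/2$. So for suitable $c_0$ and large $n$,
\[
\PP(\cE_n)\ge\tfrac12\PP(\tau\le n').
\]
The events $\cE_{2^i}$ are independent. For the first claim, it is therefore enough that $\sum_i\PP(\cE_{2^i})=\infty$.

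Suppose that $\EE(\xi_0^+)^2=\infty$, and take $\beta=1$. A single $\xi_x\ge\sqrt n$ among the last $n'$ sites forces $\tau\le n'$. Hence $\PP(\tau\le n')\ge c\min\{1,n\PP(\xi_0\ge\sqrt n)\}$, and the sum over $n=2^i$ diverges. This bound also proves the second claim when $\limsup_tt^2\PP(\xi_0\ge t)>0$.

Otherwise $\EE\xi_0=0$ and $s^2=\EE(\xi_0^+)^2\in(0,\infty)$, since $\ns$ is not degenerate. For $y\ge0$ we have $((y+\xi)^+)^2\ge y^2+2y\xi+(\xi^+)^2$. Thus $(Y_{n-i}^n)^2-s^2i$ is a submartingale, and optional stopping gives
\[
s^2n'\,\PP(\tau>n')\le\EE\big(Y^n_{n-\min(\tau,n')}\big)^2\le2\beta^2n+2\EE\max_{0\le x<n}(\xi_x^+)^2=2\beta^2n+o(n).
\]
With $\beta=s/5$, we get $\PP(\tau\le n')\ge1/2$ for $n$ large.
\end{proof}

\paragraph{The family.} Let $\Gamma_n$ be the finite set of measures $n^{-2}\sum_{i=1}^k\delta_{a_i}$, where $k\le n$ and the $a_i\in J'$ are rationals with denominators at most $\ee^n$. List the elements of $\Gamma_{n_0},\Gamma_{n_0+1},\dots$, with $n_0\ge2$, as $\gamma_1,\gamma_2,\dots$. Their masses $|\gamma_i|$ are at most $1/n_0$ and tend to $0$. Set $g=0$ on $[0,1/2]$, $g(1-2^{-i-1})=\gamma_i$ and $g(1)=0$, and interpolate linearly. For some $\eta\in(0,1)$ to be chosen, define
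\[
\nu_\theta=(1-\eta|\theta|)\,\ns+\eta|\theta|\times
\begin{cases}g(\theta)+(1-|g(\theta)|)\,\delta_{2/3}&\text{if }0\le\theta\le1,\\
\delta_{3/4}&\text{if }-1\le\theta<0 .\end{cases}
\]
This family is continuous in total variation. By \eqref{e:spread}, $\ns$ has a nonzero non-atomic part, so the non-atomic mass of $\nu_\theta$ determines $|\theta|$. The mass at $3/4$ then determines the sign of $\theta$. For $n_0$ large, $\xi_0$ has a negative mean under every $\nu_\theta$ with $\theta\neq0$.

\paragraph{End of the proof of Theorem~\ref{t:all} ii).} The submodel $\theta\in[-1,1/2]$ has finite dimension. By \eqref{e:U}, the supremum of $\Lambda_n$ over it is $o(n)$ almost surely.

On $\cE_n$, choose a set $D$ of $\lceil c_0\sqrt n\rceil$ sites as in the definition of this event. By Lemma~\ref{l:pot}, \eqref{e:hoef} with $K=n$, and the Borel--Cantelli lemma, almost surely for $n$ large every $x\in D$ satisfies
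\[
\ee^{c_0\sqrt n/2}\le m_x\le\ee^n,\qquad|\hw_x-\w_x|\le m_x^{-1/4}.
\]
In particular, $n^{-2}\sum_{x\in D}\delta_{\hw_x}$ belongs to $\Gamma_n$, and thus equals $g(\theta)$ for some $\theta\ge3/4$. For $x\in D$, split the integral defining $b_\star(O_x)$ at distance $2m_x^{-1/4}$ from $\w_x$. Then \eqref{e:spread} and \eqref{e:hoef} give
\[
\frac{b_\star(O_x)}{b_{\hw_x}(O_x)}\le Cm_x^{-\alpha/4}+\ee^{-2\sqrt{m_x}}\le\ee^{-c_1\sqrt n},
\]
where $c_1>0$ does not depend on $\eta$. Since $\nu_\theta\ge(1-\eta)\ns$ and $\nu_\theta(\{\hw_x\})\ge\eta/(2n^2)$ for $x\in D$,
\[
\Lambda_n(\nu_\theta)\ge n\log(1-\eta)+|D|\Big(c_1\sqrt n+\log\frac{\eta}{2n^2}\Big).
\]
Choose $\eta$ with $-\log(1-\eta)\le c_0c_1/2$. The right-hand side then exceeds $c_0c_1n/4$ for $n$ large. So almost surely, for $n$ large, $\cE_n$ implies $\widehat\theta_n>1/2$. Lemma~\ref{l:deep} concludes the proof. \qed

\subsection{The full model: proof of Theorem~\ref{t:np}}\label{s:np}

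Differentiating $\ell_n((1-t)\hn+t\mu)$ at $t=0$ gives
\begin{equation}\label{e:grad}
\frac1n\sum_{x=0}^{n-1}\frac{b_\mu(O_x)}{b_{\hn}(O_x)}\le1\qquad\text{for all }\mu\in\cP .
\end{equation}
Since $L_0^\infty=F_0(L_1^\infty)$, with $F_0(\infty)=\infty$, the event $\{L_0^\infty<\infty\}$ is shift invariant. Its probability is therefore $0$ or $1$.

\paragraph{First case: $L_0^\infty<\infty$.} We have $L_x^{x+k}\le L_x^n\le L_x^\infty$ when $x+k\le n$, and $\PP(L_0^k\ne L_0^\infty)\to0$ as $k\to\infty$. By the ergodic theorem, the proportion of sites $0\le x<n$ with $L_x^n\ne L_x^\infty$ tends to $0$ almost surely. Hence the proportion with $(L_{x+1}^n,L_x^n)=(k,j)$ tends to $\pi(k)Q_\star(k,j)$, where $\pi$ is the law of $L_0^\infty$.

Let $\nu$ be a limit point of $\hn$. Fatou's lemma in \eqref{e:grad}, with $\mu=\ns$, gives
\[
\sum_k\pi(k)\sum_j\frac{Q_\star(k,j)^2}{Q_\nu(k,j)}\le1 .
\]
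By the Cauchy--Schwarz inequality, each inner sum is at least $1$, with equality only if $Q_\nu(k,\cdot)=Q_\star(k,\cdot)$. So $\nu=\ns$.

\paragraph{Second case: $L_0^\infty=\infty$.} For $\mu=\delta_a$, the left-hand side of \eqref{e:grad} integrates to one against $\hn$. It thus equals one for $\hn$-almost every $a$, which means that
\[
\hn=\frac1n\sum_{x=0}^{n-1}\mu_x,\qquad\dd\mu_x(a)=\frac{b_a(O_x)}{b_{\hn}(O_x)}\,\dd\hn(a).
\]
Put $s_x^2=\int(a-\hw_x)^2\dd\mu_x(a)\le1$ and $\Delta=W(\hn,\ns)$. Then
\begin{equation}\label{e:tri}
\Delta\le\frac1n\sum_x\big(s_x+|\hw_x-\w_x|\big)+W\Big(\frac1n\sum_x\delta_{\w_x},\ns\Big).
\end{equation}
Jensen's inequality and \eqref{e:hoef} give $\exp(2m_xs_x^2)\le1/b_{\hn}(O_x)$. The uniform law $\mu$ has $b_\mu(O_x)=1/(m_x+1)$. Setting $v_x=1/[(m_x+1)b_{\hn}(O_x)]$ and using \eqref{e:grad}, we obtain
\begin{equation}\label{e:sx}
s_x^2\le\frac{-\log b_{\hn}(O_x)}{2m_x}=\frac{\log(m_x+1)+\log v_x}{2m_x},\qquad\sum_xv_x\le n .
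\end{equation}

Fix $K$. Since $m_x\ge L_x^{x+k}$ for $x+k\le n$, and $L_0^k\to\infty$, the ergodic theorem shows that the proportion of sites with $m_x\le K$ tends to $0$. Using $\log v_x\le v_x$ and the law of large numbers, we find almost surely
\[
\limsup_n\Delta\le\Big(\frac{\log(K+1)+1}{2K}\Big)^{1/2}+K^{-1/4}+\PP(B_0(K)).
\]
Letting $K\to\infty$ proves strong consistency.

\paragraph{Sinai's regime.} Here $\Sigma_0^\infty=\infty$, so we are in the second case. We first claim that
\begin{equation}\label{e:shallow}
\sum_{x=0}^{n-1}\EE(R_x^n)^{-1/4}\le C\sqrt n .
\end{equation}
By \eqref{e:geo}, $E_\w(R_x^n)^{-1/4}\le\frac43\exp(-Y_{x+1}^n/4)$. The function $\psi(y)=\ee^{-y^+/4}+y^+/4$ is convex and $C^1$. For $y\ge0$ it satisfies
\[
\psi(y+\xi)\ge\psi(y)+\psi'(y)\xi+\ee^{-y/4}(\psi(\xi)-1),
\]
with equality if $\xi\ge0$, and by convexity if $\xi<0$. Take $y=Y_{x+1}^n$ and $\xi=\xi_x$, take expectations, and sum over $x$. With Doob's inequality, this gives
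\[
\big(\EE\psi(\xi_0)-1\big)\sum_x\EE\exp(-Y_{x+1}^n/4)\le\EE\psi(Y_0^n)-1\le\EE Y_0^n/4\le C\sqrt n .
\]
As $\EE\psi(\xi_0)>1$, \eqref{e:shallow} follows.

Given $R_x^n=r$ and $\w_x=a$, the variable $r(1-a)-aL_x^n$ is centred with variance $r(1-a)$. Hence $\EE|\hw_x-\w_x|\le\EE(R_x^n)^{-1/2}$. The last term of \eqref{e:tri} has mean at most $n^{-1/2}$. So only $\sum_xs_x$ remains to be bounded. Using $v_x\le n$ in \eqref{e:sx} gives $s_x\le C\sqrt{\log n}\,(R_x^n)^{-1/4}$. Therefore $\EE\Delta\le C\sqrt{\log n/n}$, and $\PP(\Delta\le n^{-1/3})\to1$.

To remove the logarithm, work on $\{\Delta\le n^{-1/3}\}$ and fix $x$. If $b_\star(O_x)\ge2m_xn^{-1/3}$, then $b_{\hn}(O_x)\ge b_\star(O_x)/2$ by Lemma~\ref{l:ent}. If not, then
\[
1/b_{\hn}(O_x)\le n(m_x+1)\le\big(2m_x/b_\star(O_x)\big)^3(m_x+1).
\]
In both cases, $-\log b_{\hn}(O_x)\le C(\log(m_x+2)+e_x)$, where
\[
e_x=\log^+\frac1{(m_x+2)^2\,b_\star(O_x)} .
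\]
Thus $s_x\le C(1+\sqrt{e_x})(R_x^n)^{-1/4}$. Since $p_{\star,x}\le b_\star$, we have $\PP(e_x>t\mid\cF_x)\le\ee^{-t}\sum_{l\ge0}(l+2)^{-2}\le\ee^{-t}$. Together with \eqref{e:tri} and \eqref{e:shallow}, this yields $\EE[\Delta\1\{\Delta\le n^{-1/3}\}]\le Cn^{-1/2}$, and tightness follows. \qed

\section{Rates of convergence}\label{s:rates}

This section proves Theorem~\ref{t:rate}. The distances $H_m$ detect details of $\ns$ of size $m^{-1/2}$, and about $nm^{-\kappa}$ sites are visited $m$ times. We make these two facts precise and then combine them.

\subsection{From Hellinger to Wasserstein distance}

\begin{lemm}\label{l:W}
There is a universal $C$ such that, for all $\nu\in\cP$ and $I\ge1$,
\[
W(\nu,\ns)\le C2^{-I}+C\sum_{i=1}^I2^{-i}H_{4^i}(\nu).
\]
\end{lemm}

\begin{proof}
We use classical inequalities found in DeVore and Lorentz (1993). Let $\|\cdot\|$ be the supremum norm on $[0,1]$, and let $p$ be a polynomial of degree at most $d$. Put $a=(1+\cos\varphi)/2$ and $T(\varphi)=p(a)$. Then $a(1-a)p''(a)=T''(\varphi)+\frac12p'(a)\cos\varphi$. Bernstein's inequality $|T''|\le d^2\|p\|$ and Markov's inequality $\|p'\|\le2d^2\|p\|$ give $|a(1-a)p''(a)|\le2d^2\|p\|$. By Taylor's formula, for $a\in(0,1)$ and $y\in[0,1]$,
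\[
|p(y)-p(a)-p'(a)(y-a)|\le2d^2\|p\|\int_a^y\frac{y-t}{t(1-t)}\,\dd t\le2d^2\|p\|\frac{(y-a)^2}{a(1-a)} .
\]
Indeed, the integral is the Kullback--Leibler divergence between two Bernoulli laws, and is at most their $\chi^2$ divergence.

The Bernstein operator $\mathcal B_mp(a)=\sum_rp(r/m)\,b_a(r,m-r)$ therefore satisfies $\|\mathcal B_mp-p\|\le2d^2\|p\|/m$. It also preserves the polynomials of degree at most $d$. For $m=4d^2$, a Neumann series gives $p=\mathcal B_mq$ with $\|q\|\le2\|p\|$. Consequently,
\[
\Big|\int p\,\dd(\nu-\ns)\Big|\le2\|p\|\sum_{r+l=m}|b_\nu(r,l)-b_\star(r,l)|\le4\sqrt2\,\|p\|\,H_m(\nu).
\]

Let $f$ be $1$-Lipschitz with $f(0)=0$. Jackson's theorem provides polynomials $f_i$ of degree at most $2^{i-1}$ with $\|f-f_i\|\le C2^{-i}$. Set $f_0=0$, write $f=(f-f_I)+\sum_{i=1}^I(f_i-f_{i-1})$, and apply the last display to each $f_i-f_{i-1}$ with $m=4^i$.
\end{proof}

\subsection{Number of well visited sites}

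\begin{lemm}\label{l:tail}
Let $\ns\in\cC(\kappa,A)$. With constants depending only on $\kappa$ and $A$, the following hold for $n$ and $M$ large.
\begin{itemize}
\item[i)] For $0\le x<n$, we have $\EE[\1\{m_x>M\}\log(m_x+2)]\le CM^{-\kappa}(\log M)^{\kappa+2}$.
\item[ii)] For $1\le m\le n^2$ and $\lambda=cnm^{-\kappa}/\log n$, we have $\PP(N_n(m)<\lambda)\le\ee^{-\lambda/4}$.
\end{itemize}
\end{lemm}

\begin{proof}
i) For $s\in[\kappa/2,\kappa)$, convexity gives $\EE\rho_0^s\le1-2(\kappa-s)/(\kappa A)$. Use subadditivity if $s\le1$, and Minkowski's inequality otherwise, to get $\EE(1+\Sigma_0^\infty)^s\le C(\kappa-s)^{-\kappa-1}$. A geometric variable $L$ of mean $\Sigma$ satisfies $E(1+L)^s\le C(1+\Sigma)^s$. So the same bound holds for $\EE m_x^s$. Take $s=\kappa-1/\log M$, and note that $t^{-s}\log(t+2)$ decreases on $[M,\infty)$.

ii) Cut $\{1,\dots,n-1\}$ into $\lfloor(n-1)/k\rfloor$ disjoint blocks $\{y-k,\dots,y-1\}$, with $k=\lceil C\log n\rceil$. Call a block good if it contains a site $x$ with $L_x^y\ge m$. In that case $x-1\in S_n(m)$. By \eqref{e:rec}, these events are i.i.d. By Chernoff's bound, it suffices to show that each has probability at least $cm^{-\kappa}$.

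Let $V_i$ be the random walk with steps $\xi_{y-1},\xi_{y-2},\dots$, and let $\tau$ be the first $i$ with $V_i>\log m$. If $\tau\le k$, then $\Sigma_{y-\tau}^y>m$. The block is then good with quenched probability at least $(m/(m+1))^m\ge1/\ee$.

Let $\widetilde\PP$ make the environment i.i.d.\ with law $\rho^\kappa\dd\ns$. Under it, the steps have second moment at most $A$. Their mean $\mu$ is at least $2/(\kappa A)$, because $\rho^{\kappa/2}\ge\rho^\kappa(1-\kappa\xi/2)$. Lorden's (1970) inequality bounds the mean overshoot by the second moment divided by the mean, so $\widetilde\EE(V_\tau-\log m)\le A/\mu$. Wald's identity then gives $\widetilde\EE\tau\le C\log n$. By Markov's inequality, with suitable constants, the event $\{\tau\le k,\ V_\tau\le\log m+C\}$ has $\widetilde\PP$-probability at least $1/2$. Hence
\[
\PP(\tau\le k)=\widetilde\EE\big[\ee^{-\kappa V_\tau}\1\{\tau\le k\}\big]\ge cm^{-\kappa}.\qedhere
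\]
\end{proof}

\subsection{Upper bounds}

Summing \eqref{e:devc} with weights $2^{-i}$, and using $\widetilde\ell_n(\tn)\ge\widetilde\ell_n(\ns)-1$, we get
\begin{equation}\label{e:cens}
\sum_{1\le i\le\log_2n}2^{-i}N_n(4^i)H_{4^i}^2(\tn)\le3+\sum_{1\le i\le\log_2n}2^{-i}\,\Xi_{4^i}^+ .
\end{equation}
By Lemma~\ref{l:ent}, the right-hand side is $O(\log^{5/2}n)$, both in mean and almost surely.

For fixed $m$, we have $R_x^n>F_{x+1}(0)$ when $x<n-1$. So $\liminf N_n(m)/n\ge\PP(F_0(0)\ge m)>0$. Hence $H_{4^i}(\tn)\to0$ almost surely for each $i$, and Lemma~\ref{l:W} proves point i) of Theorem~\ref{t:rate}.

For point ii), let $u=n^{1/(2\kappa+1)}$, $I=\lfloor\log_2u\rfloor$ and $M=\lceil u^2\rceil$. Let $\Omega$ be the event that $N_n(4^i)\ge cn4^{-\kappa i}/\log n$ for all $1\le i\le I$. Since $n4^{-\kappa I}\ge u$, Lemma~\ref{l:tail} ii) shows that $\PP(\Omega^c)\le1/n$ for $n$ large. As $W\le1$, the event $\Omega^c$ is negligible.

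By \eqref{e:dp} and \eqref{e:dev}, each $N_n(m)H_m^2(\hn)$ is at most $1/2$ plus the right-hand side of \eqref{e:dev}. Lemmas~\ref{l:ent} and~\ref{l:tail} i) give
\[
\EE\big[N_n(m)H_m^2(\hn)\big]\lesssim\sqrt M+nM^{-\kappa}\lesssim u .
\]
Thus $\EE[H_{4^i}(\hn)\1_\Omega]\lesssim(u4^{\kappa i}/n)^{1/2}=(2^i/u)^\kappa$ for $i\le I$. By Lemma~\ref{l:W},
\[
\EE\,W(\hn,\ns)\lesssim u^{-1}+u^{-\kappa}\sum_{i=1}^I2^{i(\kappa-1)}\lesssim u^{-\min(\kappa,1)} .
\]
Similarly, \eqref{e:cens} gives $\EE[H_{4^i}(\tn)\1_\Omega]\lesssim2^{i(\kappa+1/2)}n^{-1/2}$. Therefore
\[
\EE\,W(\tn,\ns)\lesssim u^{-1}+n^{-1/2}\sum_{i=1}^I2^{i(\kappa-1/2)}\lesssim u^{-1}+n^{-1/2}.
\]
This proves point ii). \qed

\subsection{Lower bound}

We keep $u$ and $M$ as above. By continuity, there is $a_0\in(1/4,1/2)$ such that the uniform law on $J=[a_0,a_0+1/4]$ satisfies $\EE\rho_0^\kappa=1$. Let $\mathcal D$ be the set of laws on $J$ that have a density with values in $[2,6]$ and satisfy $\EE\rho_0^\kappa=1$. For these laws, $\EE\rho_0^{\kappa/2}=1-\frac12\EE(\rho_0^{\kappa/2}-1)^2$ is bounded away from $1$. So $\mathcal D\subset\cC(\kappa,A)$ for $A$ large.

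\paragraph{Divergences.} For $\nu,\nu'\in\mathcal D$, let $\mathrm{KL}(\nu,\nu')$ be the Kullback--Leibler divergence between the corresponding annealed laws of $X_{[0,T_n]}$. Their likelihood ratio is the product of $b_\nu(O_x)/b_{\nu'}(O_x)$ over all visited sites.

The quenched probability of ever hitting $-y$ is at most $\min\{1,\sum_{z\ge0}\rho_{-y+1}\cdots\rho_z\}$, by the gambler's ruin formula. Raise this bound to the power $s=\min(1,\kappa/2)$, for which $\EE\rho_0^s\le1-c$. This shows that the mean number of negative sites visited is bounded on $\mathcal D$. Bounding each conditional divergence by the $\chi^2$ divergence, we obtain
\begin{equation}\label{e:KL}
\mathrm{KL}(\nu,\nu')\le C\sup_J\Big|\log\frac{\dd\nu}{\dd\nu'}\Big|+\sum_{x=0}^{n-1}\EE^\nu\sum_{r,l}\frac{(p_{\nu,x}-p_{\nu',x})^2}{p_{\nu',x}} .
\end{equation}

\paragraph{Perturbations.} Cut $J$ into $q$ equal intervals. On the $i$th one, choose a function $\psi_i$, constant on each third of the interval and zero outside it, such that
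\[
\int\psi_i(a)\,\dd a=\int\Big(\frac{1-a}{a}\Big)^\kappa\psi_i(a)\,\dd a=0,\qquad\sup|\psi_i|=2 .
\]
This is possible since there are three unknowns and two linear constraints. For $\sigma\in[-1,1]^q$, the law $\nu_\sigma$ with density $4+\sum_i\sigma_i\psi_i$ on $J$ lies in $\mathcal D$. The primitives of the $\psi_i$ vanish outside their respective intervals, and each has slope $\pm2$ on an interval of length $1/(12q)$. Hence
\begin{equation}\label{e:sep}
W(\nu_\sigma,\nu_{\sigma'})\ge cq^{-2}\sum_i|\sigma_i-\sigma_i'| .
\end{equation}

Take first $q=1$ and $\sigma=\pm t$, with $t=c/\sqrt n$ and $c$ small. By \eqref{e:KL}, the divergence is at most $Ct+Cnt^2\le1/2$. By Pinsker's inequality, the two path laws are within total variation distance $1/2$. With \eqref{e:sep}, this shows that the maximal risk is at least $c/\sqrt n$.

Take next $q=\lceil u(\log n)^{C_0}\rceil$, with $C_0$ large. The Varshamov--Gilbert bound (Tsybakov, 2009) provides at least $2^{q/8}$ vectors in $\{-1,1\}^q$ that differ pairwise in at least $q/8$ coordinates. Partition the corresponding laws as in Lemma~\ref{l:ent}. Since $\log\cK(M)\lesssim u$, one cell contains at least $2^{q/16}$ of them if $C_0$ is large enough.

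For $\nu,\nu'$ in this cell, $p_{\nu,x}/p_{\nu',x}$ lies in $[1/3,3]$. The inner sum in \eqref{e:KL} is thus at most
\[
2\sum_{r,l}|p_{\nu,x}-p_{\nu',x}|\le2\zeta|G|+4\,p_{\nu,x}(G^c).
\]
By Lemma~\ref{l:tail} i),
\[
\mathrm{KL}(\nu,\nu')\le C+4\sum_{x=0}^{n-1}\PP^\nu(m_x>M)\lesssim u .
\]
Fano's inequality states that, among $k$ hypotheses with mutual divergences at most $\beta$, any test has a maximal error probability of at least $1-(\beta+\log2)/\log k$. Here $k\ge2^{q/16}$, so this bound exceeds $1/2$ for $C_0$ large. By \eqref{e:sep}, our laws are at mutual distance at least $c/q$. The maximal risk is therefore at least $c/q$, and $u^{-1}\lesssim1/q$. Together with the bound $c/\sqrt n$, this proves point iii). \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Adelman, O. and N. Enriquez (2004). Random walks in random environment: what a single trajectory tells. \emph{Israel J. Math.} 142.
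\item Bahadur, R. R. (1958). Examples of inconsistency of maximum likelihood estimates. \emph{Sankhy\=a} 20.
\item Comets, F., M. Falconnet, O. Loukianov, D. Loukianova and C. Matias (2014). Maximum likelihood estimator consistency for a ballistic random walk in a parametric random environment. \emph{Stochastic Process. Appl.} 124. arXiv:1210.6328.
\item Comets, F., M. Falconnet, O. Loukianov and D. Loukianova (2016). Maximum likelihood estimator consistency for recurrent random walk in a parametric random environment with finite support. \emph{Stochastic Process. Appl.} 126. arXiv:1404.2551.
\item DeVore, R. A. and G. G. Lorentz (1993). \emph{Constructive Approximation}. Springer.
\item Diel, R. and M. Lerasle (2018). Non parametric estimation for random walks in random environment. \emph{Stochastic Process. Appl.} 128. arXiv:1606.03848.
\item Falconnet, M., A. Gloter and D. Loukianova (2014). Maximum likelihood estimation in the context of a sub-ballistic random walk in a parametric random environment. \emph{Math. Methods Statist.} 23. arXiv:1405.2880.
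\item Falconnet, M., D. Loukianova and C. Matias (2014). Asymptotic normality and efficiency of the maximum likelihood estimator for the parameter of a ballistic random walk in a random environment. \emph{Math. Methods Statist.} 23. arXiv:1302.0425.
\item Ghosal, S. and A. W. van der Vaart (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} 29.
\item Havet, A., M. Lerasle and \'E. Moulines (2019). Density estimation for RWRE. \emph{Math. Methods Statist.} 28. arXiv:1806.05839.
\item Kesten, H., M. V. Kozlov and F. Spitzer (1975). A limit law for random walk in a random environment. \emph{Compositio Math.} 30.
\item Kiefer, J. and J. Wolfowitz (1956). On the characteristics of the general queueing process, with applications to random walk. \emph{Ann. Math. Statist.} 27.
\item Laird, N. (1978). Nonparametric maximum likelihood estimation of a mixing distribution. \emph{J. Amer. Statist. Assoc.} 73.
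\item Lee, J. and E. H. Kennedy (2026). Minimax rates for learning smooth populations of parameters. arXiv:2610.04135.
\item Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11.
\item Lorden, G. (1970). On excess over the boundary. \emph{Ann. Math. Statist.} 41.
\item Solomon, F. (1975). Random walks in a random environment. \emph{Ann. Probab.} 3.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Vinayak, R. K., W. Kong, G. Valiant and S. M. Kakade (2019). Maximum likelihood estimation for learning populations of parameters. arXiv:1902.04553.
\item Wong, W. H. and X. Shen (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23.
\item Yang, Y. and A. Barron (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27.
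\end{list}

\end{document}
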